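\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\begin{document}
\title{The exact ranges for boundedness and continuity in mixed local and nonlocal problems with nonstandard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study minimizers of
$$
u\mapsto\int_\Omega(|Du|^p-fu)\,dx+\iint a(x,y)\frac{|u(x)-u(y)|^q}{|x-y|^{N+sq}}\,dxdy,\qquad 1<p<q,\quad 0<s<1,
$$
where $a\ge0$ may vanish and is either bounded ($\alpha=0$) or $\alpha$-H\"older continuous. We find a necessary and sufficient condition on $N,p,q,s,\alpha$, endpoints included, for all minimizers in the usual tail space to be locally bounded. If $p\le N-2$ it reads
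$$
\frac1p-\frac1q\le\frac{2-s+\alpha/q}{N-1}\qquad\text{or}\qquad \frac{q-p}{q-1}\le\frac{p+\alpha+(1-s)q}{N-1}.
$$
We obtain the exact range for nonlocal double phase functionals as well. For $p\le N$ we also show that bounded minimizers of the mixed functional are H\"older continuous for all such $a$ if and only if $sq\le p+\alpha$.

\medskip\noindent\textbf{2020 MSC:} 35B65; 35R11; 49N60.\\
\textbf{Keywords:} Mixed local and nonlocal functionals; Nonstandard growth; Local boundedness; H\"older continuity; Counterexamples.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be bounded and open, and let $\mathcal C_\Omega:=\R^{2N}\setminus(\R^N\setminus\Omega)^2$. This paper concerns the functional
\begin{equation}\label{E}
\mathcal E(u;\Omega):=\mathcal P(u;\Omega)-\int_\Omega fu\,dx+\iint_{\mathcal C_\Omega}a(x,y)\frac{|u(x)-u(y)|^q}{|x-y|^{N+sq}}\,dxdy,
\end{equation}
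where $\mathcal P$ is a $p$-energy of order $\sigma\in(0,1]$:
$$
\mathcal P(u;\Omega):=\int_\Omega F(x,Du)\,dx\ \ \text{if }\sigma=1,\qquad
\mathcal P(u;\Omega):=\iint_{\mathcal C_\Omega}a_*(x,y)\frac{|u(x)-u(y)|^p}{|x-y|^{N+\sigma p}}\,dxdy\ \ \text{if }\sigma<1 .
$$
The mixed local and nonlocal case $\sigma=1$ is our main interest. The case $\sigma<1$ is the nonlocal double phase functional. The function $F$ is Carath\'eodory, $a_*$ is measurable and symmetric, and
\begin{equation}\label{F}
\Lambda^{-1}|\xi|^p\le F(x,\xi)\le\Lambda|\xi|^p,\qquad \Lambda^{-1}\le a_*\le\Lambda .
\end{equation}
For the exponents and the datum we require
\begin{equation}\label{exp}
1<p<q,\qquad 0<s<1,\qquad 0\le\alpha\le1,\qquad f\in L^\gamma(\Omega),\quad \max\Big\{1,\frac N{\sigma p}\Big\}<\gamma<\infty .
\end{equation}
The coefficient $a$ is measurable and symmetric, and for all $x,y,y'\in\R^N$
\begin{equation}\label{a}
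0\le a(x,y)\le L,\qquad a(x,y)\le L\big(a(x,y')+|y-y'|^\alpha\big).
\end{equation}
For $\alpha=0$ this only says that $a$ is bounded, and we read $C^{0,0}$ as ``bounded and measurable''. Every bounded $a\ge0$ in $C^{0,\alpha}(\R^{2N})$ satisfies \eqref{a}. So does its product with a symmetric measurable factor lying between two positive constants. Conditions of this form were used for local problems in \cite{BCDM}.

As usual, $L^{q-1}_{sq}(\R^N)$ is the space of functions with $\int_{\R^N}|u|^{q-1}(1+|x|)^{-N-sq}\,dx<\infty$.

\begin{definition}
Let $u\in W^{\sigma,p}_{\rm loc}(\Omega)\cap L^{q-1}_{sq}(\R^N)$, and also $u\in L^{p-1}_{\sigma p}(\R^N)$ if $\sigma<1$. We call $u$ a \emph{minimizer} of \eqref{E} if, for every open $\Omega'\Subset\Omega$, we have $\mathcal E(u;\Omega')<\infty$ and $\mathcal E(u;\Omega')\le\mathcal E(v;\Omega')$ for all $v\in W^{\sigma,p}_{\rm loc}(\Omega)$ that agree with $u$ outside a compact subset of $\Omega'$.
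\end{definition}

\subsection{Overview of related literature}

For $\sigma=1$ and $p=q$, the De Giorgi--Nash--Moser theory is due to Garain and Kinnunen \cite{GK}. De Filippis and Mingione \cite{DM} allowed $p\ne q$ and proved H\"older continuity of the gradient when $sq<p$. For $q>p$ their results assume that $u$ is bounded, and they asked whether this can be avoided \cite[Problem 8.3]{DM}.

Our starting point is the work of Ding, Fang and Zhang \cite{DFZ} on the range $p\le sq$. For $\inf a>0$ they prove local boundedness, H\"older continuity and a Harnack inequality. When $a$ may vanish, they prove local boundedness under the restriction $q\le Np/(N-p)$ and leave continuity open. Biswas and Topp \cite{BT} have since obtained gradient regularity for $a\equiv1$ and $p\le sq$. Functionals in which the degenerate coefficient multiplies the local term are treated in \cite{BLS}.

Nonlocal double phase problems were introduced by De Filippis and Palatucci \cite{DP}. For $\sigma\le s$, Byun, Ok and Song \cite{BOS} proved local boundedness when $q\le Np/(N-\sigma p)$, and H\"older continuity of bounded solutions when $sq\le\sigma p+\alpha$. The same Sobolev restriction on $q$ is assumed in the recent Harnack-type estimates of \cite{FZ}; see \cite{LOS} for $p=q$. We know of no earlier boundedness result for arbitrary degenerate $a$ beyond the Sobolev exponent, and of no example of an unbounded minimizer of \eqref{E}.

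For local functionals with $(p,q)$-growth the picture is complete. Giaquinta \cite{Gia} and Marcellini \cite{Ma} found unbounded minimizers. Hirsch and Sch\"affner \cite{HS} proved boundedness in the optimal range $\frac1p-\frac1q\le\frac1{N-1}$, using the optimized radial cut-off functions of Bella and Sch\"affner \cite{BS}. We borrow this device. Discontinuous minimizers of local double phase integrals go back to Zhikov \cite{Zh} and to the fractal constructions of \cite{FMM,BDS}. Balci \cite{Ba} used fractals to produce Lavrentiev gaps for nonlocal and mixed models.

\subsection{Statements of the main results}

The condition that decides boundedness is
\begin{equation}\label{B}
(q-p)\min\Big\{\frac{N-\sigma p-\lambda}{p},\ \frac{N-\lambda}{q-1}\Big\}\le\Theta(\lambda)\qquad\text{for all }\lambda\in[0,1],
\end{equation}
where
$$
\Theta(\lambda):=N+\sigma p+\alpha-\lambda\big(N-(1-s)q\big).
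$$

\begin{theorem}[Local boundedness]\label{th1}
Assume \eqref{F}--\eqref{B}. Then every minimizer of \eqref{E} is locally bounded in $\Omega$.
\end{theorem}

\begin{theorem}[H\"older continuity]\label{th2}
Assume \eqref{F}--\eqref{a}, $\sigma=1$ and $sq\le p+\alpha$. Then every locally bounded minimizer of \eqref{E} is locally H\"older continuous in $\Omega$.
\end{theorem}

Neither range can be enlarged, even for the model functional.

\begin{theorem}[Sharpness]\label{th3}
Let $1<p<q$, $0<s<1$, $0<\sigma\le1$ and $0\le\alpha\le1$. Take $\Omega=B_1$, $F=|\xi|^p$, $a_*\equiv1$ and $f=0$.
\begin{itemize}
\item[(i)] If \eqref{B} fails, there are a bounded symmetric $0\le a\in C^{0,\alpha}(\R^{2N})$ and a minimizer that is essentially unbounded in every neighbourhood of the origin.
\item[(ii)] If $\sigma p\le N$ and $sq>\sigma p+\alpha$, there are such a coefficient $a$ and a bounded minimizer with no continuous representative in $\Omega$.
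\end{itemize}
\end{theorem}

For $p>N$ continuity follows from Morrey's embedding. The next statement therefore settles the continuity question left open in \cite{DFZ}.

\begin{corollary}
Let $\sigma=1$ and $p\le N$, and assume \eqref{F}, \eqref{exp}. Minimizers are locally H\"older continuous for all $F$, $f$ and all $a$ satisfying \eqref{a} if and only if \eqref{B} holds and $sq\le p+\alpha$.
\end{corollary}

Part (ii) also shows that the H\"older continuity range of \cite{BOS} is optimal when $\sigma p\le N$. We do not discuss Harnack inequalities.

\begin{remark}\label{rem1}
Condition \eqref{B} holds whenever $q(N-\sigma p)\le Np$, and it holds whenever $\Theta(1)=\sigma p+\alpha+(1-s)q\ge N-1$. In particular the mixed problem needs no restriction in the plane. If $\sigma p\le N-2$, then \eqref{B} is equivalent to its case $\lambda=1$, namely
\begin{equation}\label{B1}
\frac1p-\frac1q\le\frac{1+\sigma-s+\alpha/q}{N-1}\qquad\text{or}\qquad\frac{q-p}{q-1}\le\frac{\sigma p+\alpha+(1-s)q}{N-1}.
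\end{equation}
To see this, suppose that \eqref{B1} holds and that \eqref{B} fails at some $\lambda<1$. The second entry of the minimum obeys \eqref{B} at $\lambda=0$, so by linearity it violates it at $\lambda=1$. Hence $\Theta(1)<N-1$, which gives $N-(1-s)q>1+\sigma p$. The first entry then obeys \eqref{B} at $\lambda=1$ but not at a smaller $\lambda$, so $(q-p)/p>N-(1-s)q$. Thus $(1+\sigma p)(N-1-\sigma p)<\Theta(1)<N-1$, that is, $\sigma p>N-2$.

For $N-2<\sigma p<N-1$ the intermediate values of $\lambda$ can matter. An example is $N=3$, $\sigma=1$, $\alpha=0$, $p=1.9$, $q=38$, $s=0.9999$, $\lambda=0.99$.
\end{remark}

\begin{remark}
Let $\sigma=1$, $\alpha=0$, $p=2$ and $s=1/2$. For $q=4$, all minimizers are locally bounded exactly when $N\le7$, whereas \cite{DFZ} covers $N\le4$. For $q=3$ we have $sq<p$, and unbounded minimizers exist exactly when $N\ge11$. So for kernels that may vanish, the question of \cite{DM} can have a negative answer even when the nonlocal term has lower order.
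\end{remark}

Condition \eqref{B} has a geometric meaning. Take a chain of length one made of balls of radius $\e$ at mutual distance $\ell=\e^\lambda$, and let $a\approx\e^\alpha$ couple consecutive balls. Keeping $u\approx T$ on the chain costs $p$-energy $T^p\e^{N-\sigma p}/\ell$ and $L^{q-1}$-mass $T^{q-1}\e^N/\ell$. These two costs give the two entries of the minimum. The chain carries the value $T$ from the exterior into $\Omega$ when $T^{q-p}\gg\e^{-\Theta(\lambda)}$. The case $\lambda=1$ is a tube, as in the local counterexamples, while chains with $\lambda<1$ have no local counterpart. The proof of Theorem~\ref{th1} shows that nothing is worse than these chains.

\medskip
\noindent\textbf{Notations.} We write $K(x,y)=|x-y|^{-N-sq}$ and $d\mu=K\,dxdy$. The mean of $v$ over $V$ is $(v)_V$, and $tB$ is the ball concentric with $B$ with $t$ times its radius. For $v$ defined on $B_r$ we set
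$$
\nabla_rv:=|Dv|\ \ \text{if }\sigma=1,\qquad \nabla_rv(x):=\Big(\int_{B_r}\frac{|v(x)-v(y)|^p}{|x-y|^{N+\sigma p}}\,dy\Big)^{1/p}\ \ \text{if }\sigma<1,
$$
and $\|v\|_r^p:=\int_{B_r}(|v|^p+(\nabla_rv)^p)\,dx$. Constants $C$ and exponents $n>0$ may change from line to line. The \emph{data} are $N,p,q,s,\sigma,\alpha,\gamma,\Lambda,L$.

\subsection{Preliminaries}

\begin{lemma}\label{sob}
Let $v\in W^{\sigma,p}(B_r)$, and let $B=B_\ell(x)\subset B_r$.
\begin{itemize}
\item[(i)] We have $\int_B|v-(v)_B|^p\le C\ell^{\sigma p}\int_B(\nabla_rv)^p$. If $\sigma p<N$ and $p^*=\frac{Np}{N-\sigma p}$, then also $\|v-(v)_B\|^p_{L^{p^*}(B)}\le C\int_B(\nabla_rv)^p$.
\item[(ii)] There is $v^\sharp$ with $\|v^\sharp\|_{L^p(B_r)}\le C\|v\|_r$ such that the following holds for a.e.\ $x$ and all such $\ell$. If $v(x)>0$ and $v\le v(x)/2$ on a set $U\subset B$ with $|U|\ge\frac34|B|$, then $v(x)\le C\ell^\sigma v^\sharp(x)$.
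\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is classical. For $\sigma<1$, part (ii) is immediate with $v^\sharp=\nabla_rv$. For $\sigma=1$, let $v^\sharp$ be the maximal function of $|Dv|\chi_{B_r}$. At Lebesgue points, Poincar\'e's inequality and a telescoping sum give $|v(x)-(v)_B|+|(v)_B-(v)_U|\le C\ell v^\sharp(x)$.
\end{proof}

\begin{lemma}[{\cite[Lemmas 6.1 and 7.1]{Giu}}]\label{iter}
{\rm(i)} Let $Z\ge0$ be bounded on $[\rho,r]$ and let $\vartheta<1$. If $Z(\rho')\le\vartheta Z(r')+A(r'-\rho')^{-n}$ whenever $\rho\le\rho'<r'\le r$, then $Z(\rho)\le C(n,\vartheta)A(r-\rho)^{-n}$.

{\rm(ii)} Let $Y_j\ge0$ satisfy $Y_{j+1}\le C^{j+1}Y_j^{1+\theta}$ whenever $Y_j\le1$, where $\theta>0$. If $Y_0$ is small in terms of $C$ and $\theta$, then $Y_j\to0$.
\end{lemma}

\section{Caccioppoli estimates}

Let $u$ be a minimizer. Balls without a specified centre are centred at one point of $\Omega$, which we take as the origin. For $w=(u-k)_+$ and $B_r\Subset\Omega$ we define the finite quantity
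$$
E(w,r):=\int_{B_r}(\nabla_rw)^p\,dx+\iint_{B_r\times B_r}a\,|u(x)-u(y)|^{q-1}|w(x)-w(y)|\,d\mu .
$$
The first estimate is close to those of \cite{Co,DFZ}. What matters here is that the error term $I$ contains the \emph{minimum} of $w(x)$ and $w(y)$.

\begin{lemma}\label{cac}
Let $0<\rho<r\le1$ and $\delta=r-\rho$. Let $0\le\eta\le1$ be $(6/\delta)$-Lipschitz, with $\eta=1$ on $B_\rho$ and $\eta=0$ outside $B_{r-\delta/3}$. Then, with $C$ depending only on the data,
$$
E(w,\rho)\le C\big(E(w,r)-E(w,\rho)\big)+C\delta^{-p}\int_{B_r}w^p\,dx+C\int_{B_{r-\delta/3}}(|f|+\mathcal T)\,w\,dx+CI,
$$
where
\begin{align*}
I&:=\iint_{B_r\times B_r}a\,|\eta(x)-\eta(y)|^q\min\{w(x),w(y)\}^q\,d\mu,\\
\mathcal T(x)&:=\int_{\R^N\setminus B_r}\Big(a(x,y)w(y)^{q-1}K(x,y)+\chi_{\{\sigma<1\}}\frac{w(y)^{p-1}}{|x-y|^{N+\sigma p}}\Big)dy .
\end{align*}
\end{lemma}

\begin{proof}
We compare $u$ with $\tilde u=u-\eta w$. For $m>1$ put $\Delta=|\tilde u(x)-\tilde u(y)|^m-|u(x)-u(y)|^m$.

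Let $x,y\in B_r$ with $u(x)\ge u(y)$. Set $U=u(x)-u(y)$ and $W=w(x)-w(y)\in[0,U]$. Then
$$
\tilde u(x)-\tilde u(y)=U-\eta(x)W-(\eta(x)-\eta(y))\,w(y).
$$
If $x,y\in B_\rho$, this gives $\Delta=(U-W)^m-U^m\le-U^{m-1}W\le-W^m$. For the other pairs, either $w(y)=0$ and $\Delta\le0$, or else $U=W$. In both cases
$$
\Delta\le2^mW^m+2^m|\eta(x)-\eta(y)|^m\min\{w(x),w(y)\}^m .
$$
Now let $x\in B_r$ and $y\notin B_r$. For $t\in[0,1]$, the derivative of $t\mapsto|u(x)-tw(x)-u(y)|^m$ is at most $m\,w(x)w(y)^{m-1}$, because $u(x)-tw(x)\ge k$ when $w(x)>0$. Hence $\Delta\le m\,\eta(x)w(x)w(y)^{m-1}$.

We use these bounds with $m=q$, and also with $m=p$ if $\sigma<1$. In the latter case $\int_{B_r}|\eta(x)-\eta(y)|^p|x-y|^{-N-\sigma p}dy\le C\delta^{-p}$. If $\sigma=1$, then \eqref{F} gives
$$
\int_{B_r}\big(F(x,D\tilde u)-F(x,Du)\big)\le-\Lambda^{-1}\int_{B_\rho}|Dw|^p+C\int_{B_r\setminus B_\rho}|Dw|^p+C\delta^{-p}\int_{B_r}w^p .
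$$
The claim now follows from minimality.
\end{proof}

We next estimate $I$ for radial cut-off functions whose gradient lives on a prescribed set of radii. Fix $B_R\Subset\Omega$ with $R\le1$. \emph{Until the end of Section 3, constants may also depend on $u$, $f$ and $R$, but not on the levels or on the intermediate radii.}

Let $k\ge0$, $R/2\le\rho<r\le R$ and $\delta=r-\rho$. We call a measurable set $G\subset[\rho+\delta/3,r-\delta/3]$ \emph{admissible} if $|G|\ge\delta/6$. Put
$$
d(x):=\dist(|x|,G),\qquad \ell_0:=\varkappa\delta,\qquad \mathcal D:=\{2^{-i}\ell_0:i\ge0\},\qquad b:=\max\{N-(1-s)q,\,1\},
$$
where $\varkappa\in(0,1/6)$ will depend only on the data. Since $u\in L^{q-1}(B_R)$, we can choose $t_0$ of the form $t_0^{q-1}=C\delta^{-N}$ such that
\begin{equation}\label{t0}
|B_R\cap\{|u|>t_0/2\}|\le\tfrac14|B_{\ell_0}| .
\end{equation}
Consider $x\in B_r$ with $w(x)>t_0$ and $d(x)<\ell_0$. Then $B_{\ell_0}(x)\subset B_r$. We define $A_x$, the radii $\e_\ell=\e_\ell(x)\le\ell$, and $\Sigma_w$ by
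$$
A_x:=\{y\in B_r:w(y)>w(x)/2\},\qquad |B_{\e_\ell}|:=|A_x\cap B_\ell(x)|,\qquad
\Sigma_w(x):=\sum_{\ell\in\mathcal D,\ \ell>d(x)}\ell^{-b}\e_\ell^{N+\alpha}.
$$
At all other points we set $\Sigma_w=0$.

For a.e.\ $x$ as above, $A_x$ has density one at $x$. By \eqref{t0} there is therefore a smallest $\ell_x\in\mathcal D$ such that
\begin{equation}\label{sparse}
|A_x\cap B_\ell(x)|\le\tfrac14|B_\ell|\qquad\text{for all }\ell\in\mathcal D,\ \ell\ge\ell_x .
\end{equation}
This inequality fails for $\ell=\ell_x/2$, so
\begin{equation}\label{dense}
\e_\ell\ge\ell_x/4\qquad\text{for }\ell\ge\ell_x .
\end{equation}

\begin{lemma}\label{cac2}
There are $\varkappa$ and $\vartheta<1$, depending only on the data, such that for every admissible $G$
$$
E(w,\rho)\le\vartheta E(w,r)+C\delta^{-n}\int_{B_r}\big(w^p+(1+|f|)w+w^q\Sigma_w\big)\,dx .
$$
\end{lemma}

\begin{proof}
We apply Lemma \ref{cac} with $\eta(x)=|G\cap(|x|,\infty)|/|G|$. Since $w\le|u|$, the tail assumptions give $\mathcal T\le C\delta^{-n}$ on $B_{r-\delta/3}$. By symmetry,
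$$
I\le2\int_{B_r}w(x)^q\int_{B_r\cap\{w\ge w(x)\}}a\,|\eta(x)-\eta(y)|^qK\,dy\,dx .
$$
Where $|x-y|\ge\ell_0$ we use $w(x)^q\le w(x)|u(y)|^{q-1}$. Where $w(x)\le t_0$ we use $w(x)^q\le t_0^{q-1}w(x)$ and the Lipschitz bound on $\eta$. Both parts are at most $C\delta^{-n}\int_{B_r}w$.

Note that $\eta$ is constant on $B_\ell(x)$ unless $\ell>d(x)$. So it remains to estimate
$$
J(x):=w(x)^q\int_{A_x\cap B_{\ell_0}(x)}a\,|\eta(x)-\eta(y)|^qK\,dy\qquad\text{when } w(x)>t_0,\ d(x)<\ell_0 .
$$
Let $\ell\in\mathcal D$ with $\ell\ge\ell_x$, and put $P_\ell:=\int_{B_\ell(x)\setminus A_x}a(x,y')\,dy'$. Let $y\in B_\ell(x)$. The set $B_\ell(x)\cap B_{4\e_\ell}(y)$ contains a ball of radius $\min\{2\e_\ell,\ell\}$. By \eqref{sparse} and $N\ge2$, its measure is at least $4|B_{\e_\ell}|$. Hence its part outside $A_x$ has measure at least $3|B_{\e_\ell}|$. Averaging \eqref{a} over $y'$ in this part, we get
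\begin{equation}\label{freeze}
a(x,y)\le C\e_\ell^{-N}P_\ell+C\e_\ell^\alpha\qquad\text{for all }y\in B_\ell(x).
\end{equation}

Split $B_{\ell_0}(x)$ into the ball $B_{\ell_x}(x)$ and the annuli $B_\ell(x)\setminus B_{\ell/2}(x)$ with $\ell>\ell_x$. On the piece of outer radius $\ell$, the integral of $|x-y|^{(1-s)q-N}$ over $A_x$ is at most $C\ell^{(1-s)q-N}\e_\ell^N$. For the inner ball this follows from \eqref{dense}. Together with \eqref{freeze}, this yields
$$
J(x)\le C\delta^{-q}w(x)^q\sum_{\ell\ge\ell_x,\ \ell>d(x)}\ell^{(1-s)q-N}\big(P_\ell+\e_\ell^{N+\alpha}\big).
$$
Outside $A_x$ we have $w(x)-w(y')\ge w(x)/2$, and therefore
$$
w(x)^q\ell^{-N-sq}P_\ell\le2^q\int_{B_r}a(x,y')|w(x)-w(y')|^qK(x,y')\,dy' .
$$
Moreover $\sum_{\ell\in\mathcal D}(\ell/\delta)^q\le2\varkappa^q$ and $\ell^{(1-s)q-N}\le\ell^{-b}$. We conclude that
$$
I\le C_1\varkappa^qE(w,r)+C\delta^{-n}\int_{B_r}(w+w^q\Sigma_w)\,dx,
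$$
where $C_1$ depends only on the data. Insert this into Lemma \ref{cac}, move the multiple of $E(w,\rho)$ to the left, and take $\varkappa$ small.
\end{proof}

\section{Local boundedness}

Assume \eqref{B}. We first fix some exponents. For $\lambda\in[0,1]$ let
$$
\tau_2(\lambda):=\frac{N-\lambda}{q-1},\qquad \Gamma_i(\lambda):=N+\sigma p+\alpha-\lambda b-(q-p)\tau_i(\lambda),\quad i=1,2,
$$
with $\tau_1$ defined below. We always have $\Gamma_2(0)>0$. If $\Gamma_2(1)\le0$, then $N+\sigma p+\alpha-b<N-1$. Since $b<N$, in this case
\begin{equation}\label{bb}
b>1+\sigma p+\alpha,\qquad b=N-(1-s)q,\qquad \sigma p<N-1 .
\end{equation}
We define $\beta\ge0$ and $\tau_1$ in three cases.
\begin{itemize}
\item[(a)] If $\Gamma_2(1)>0$, let $\beta=0$ and $\tau_1\equiv N/p$.
\item[(b)] If $\Gamma_2(1)<0$, let $\beta=0$ and $\tau_1(\lambda)=(N-\sigma p-\lambda)/p$.
\item[(c)] If $\Gamma_2(1)=0$, let $\beta=\big(\frac{(q-1)(N-1-\sigma p)}{N-1}-p\big)_+$ and $\tau_1(\lambda)=(N-\sigma p-\lambda)/(p+\beta)$.
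\end{itemize}
Thus $\beta>0$ occurs only on part of the boundary of the range \eqref{B}.

In all cases, $\Gamma_2(\lambda)\le0$ implies $\Gamma_1(\lambda)\ge0$. This is vacuous in (a). In (b) it follows from \eqref{B} and continuity, and in (c) from $\tau_1(1)\le\tau_2(1)$. Consequently there is $\theta\in(0,1]$ such that
\begin{equation}\label{theta}
\theta\Gamma_1+(1-\theta)\Gamma_2\ge0\qquad\text{on }[0,1].
\end{equation}
Indeed, in case (a) any small $\theta$ works. Otherwise $\Gamma_2$ is decreasing with a zero $\lambda_0\in(0,1]$, and $\Gamma_1\ge0$ on $[\lambda_0,1]$. If $\Gamma_1(0)\ge0$, take $\theta=1$. If not, $\Gamma_1$ is increasing, and we choose $\theta$ so that the combination is constant. Its value is then $\theta\Gamma_1(\lambda_0)\ge0$.

\begin{lemma}\label{key}
Let $w=(u-k)_+$ with $k\ge0$, and put $v=w^{1+\beta/p}$ and $\theta'=\theta(q-p)/(p+\beta)$.
\begin{itemize}
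\item[(i)] If $Y:=\|v\|_r^p<\infty$, there is an admissible $G$ with $\int_{B_r}w^{q+\beta}\Sigma_w\,dx\le C\delta^{-n}Y^{1+\theta'}$.
\item[(ii)] If $\beta>0$, there is an admissible $G$ with $\int_{B_r}w^{q+\beta}\Sigma_w\,dx\le C\delta^{-n}$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: choice of $G$.} We may assume $Y>0$. Let $m=|u|^{q-1}+(\nabla_rv)^p/Y$ for (i), and $m=|u|^{q-1}$ for (ii). Then $\int_{B_r}m\le C$. Apply the weak $(1,1)$ maximal inequality on the line to $\varrho\mapsto\int_{\partial B_\varrho}m\,\chi_{B_r}$. It gives an admissible $G$ such that
$$
\int_{B_r\cap\{||y|-\varrho|<\ell\}}m\,dy\le C\ell/\delta\qquad\text{for all }\varrho\in G,\ \ell>0 .
$$
Fix $x$ with $t:=w(x)>t_0$ and $d(x)<\ell_0$. For $\ell\in\mathcal D$ with $\ell>d(x)$ we obtain $\int_{B_\ell(x)}m\le C\ell/\delta$. In particular
\begin{equation}\label{c2}
t^{q-1}\e_\ell^N\le C\delta^{-1}\ell .
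\end{equation}

\emph{Step 2: a bound at each scale.} We turn to (i). In case (a) we use Chebyshev's inequality, $t^p\e_\ell^N\le CY$. In cases (b) and (c) we have $\sigma p+1-N<0$. Applying Lemma \ref{sob}(i) at the scales between $\ell$ and $\ell_0$ gives
$$
(v)_{B_\ell(x)}\le(v)_{B_{\ell_0}(x)}+C\sum_{\ell'\in\mathcal D,\ \ell'>\ell}\big(\delta^{-1}Y(\ell')^{\sigma p+1-N}\big)^{1/p}\le C\big(\delta^{-N}Y\ell^{\sigma p+1-N}\big)^{1/p}.
$$
The Sobolev--Poincar\'e inequality then yields $\|v\|^p_{L^{p^*}(B_\ell(x))}\le C\delta^{-N}Y\ell$, and so
\begin{equation}\label{c1}
t^{p+\beta}\e_\ell^{N-\sigma p}\le C\delta^{-N}Y\ell .
\end{equation}
Since $0<\e_\ell\le\ell<1$, we can write $\ell=\e_\ell^\lambda$ with $\lambda\in[0,1]$. In all three cases the bounds just proved say that
$$
t\le C\delta^{-n}Y^{1/(p+\beta)}\e_\ell^{-\tau_1(\lambda)}\qquad\text{and}\qquad t\le C\delta^{-n}\e_\ell^{-\tau_2(\lambda)} .
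$$
Take their geometric mean with weights $\theta$ and $1-\theta$. By \eqref{theta},
\begin{equation}\label{S}
t^{q-p}\e_\ell^{N+\sigma p+\alpha}\ell^{-b}\le C\delta^{-n}Y^{\theta'}=:S\qquad\text{for }\ell\in\mathcal D,\ \ell>d(x).
\end{equation}

\emph{Step 3: summation over the scales.} Let $\ell_1$ be the smallest $\ell\in\mathcal D$ with $\ell\ge\ell_x$ and $\ell>d(x)$. Scales below $\ell_1$ occur in $\Sigma_w(x)$ only if $\ell_1=\ell_x$. Since $N+\alpha-b>0$, they then contribute at most $C\ell_x^{N+\alpha-b}$. By \eqref{dense}, this is bounded by a constant times the term with $\ell=\ell_1$.

Put $\nu=(N+\alpha)/(N+\sigma p+\alpha)<1$. By \eqref{S},
$$
\Sigma_w(x)\le C\sum_{\ell\ge\ell_1}(St^{p-q})^\nu\ell^{-b(1-\nu)}\le C(St^{p-q})^\nu\ell_1^{-b(1-\nu)} .
$$
Using \eqref{S} at $\ell_1$ together with \eqref{dense}, we find $\ell_1^{-b(1-\nu)}\le C(St^{p-q})^{1-\nu}\ell_x^{-\sigma p}$. Therefore
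$$
t^{q+\beta}\Sigma_w(x)\le CS\,v(x)^p\ell_x^{-\sigma p}\le CS\,v^\sharp(x)^p .
$$
The last inequality follows from \eqref{sparse} and Lemma \ref{sob}(ii), because $v\le v(x)/2$ outside $A_x$. Integrating in $x$ proves (i).

\emph{Step 4: proof of (ii).} Let $\ell_*=t^{-(q-1)/(N-1)}$. For $\ell\le\ell_*$ we use $\e_\ell\le\ell$. For $\ell>\ell_*$ we use \eqref{c2}, in the form $\e_\ell^N\le C\delta^{-1}\ell\,\ell_*^{N-1}$. By \eqref{bb} we have $b>1+\alpha/N$, so both sums are geometric, and
$$
\Sigma_w(x)\le C\delta^{-n}\ell_*^{N+\alpha-b}.
$$
The equality $\Gamma_2(1)=0$ means that $(N+\alpha-b)\frac{q-1}{N-1}=q-p-\sigma p\frac{q-1}{N-1}$. By the definition of $\beta$, it follows that $t^{q+\beta}\Sigma_w(x)\le C\delta^{-n}t^{q-1}$. The right-hand side is integrable in $x$.
\end{proof}

\begin{lemma}\label{weighted}
With $w$ and $v$ as above, set $X:=\int_{B_r}\big(w^{p+\beta}+(1+|f|)w^{1+\beta}\big)dx$. Then $v\in W^{\sigma,p}(B_\rho)$ for every $\rho<R$. Moreover, for $R/2\le\rho<r<R$,
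\begin{equation}\label{wc}
\|v\|_\rho^p\le C(r-\rho)^{-n}\big(X+\|v\|_r^{p(1+\theta')}\big).
\end{equation}
\end{lemma}

\begin{proof}
If $\beta=0$, combine Lemmas \ref{cac2}, \ref{key}(i) and \ref{iter}(i).

Let $\beta>0$. Then $X<\infty$. Indeed $p+\beta<q-1$, and $(1+\beta)\gamma'\le(p+\beta)\frac{N-1}{N-1-\sigma p}=q-1$.

For $h>0$ put $w^h=(w-h)_+$. If $w^h(x)>t_0$, then $\{w^h>w^h(x)/2\}\subset\{w>w(x)/2\}$. Hence $\Sigma_{w^h}\le\Sigma_w$ when both are formed with the same $G$. For $M<\infty$ define
$$
Z_M(r):=\int_0^M\beta h^{\beta-1}E(w^h,r)\,dh<\infty .
$$
Apply Lemma \ref{cac2} to each $w^h$ with one and the same $G$, and integrate in $h$. This gives
$$
Z_M(\rho)\le\vartheta Z_M(r)+C\delta^{-n}\Big(X+\int_{B_r}w^{q+\beta}\Sigma_w\,dx\Big).
$$
By Lemmas \ref{key}(ii) and \ref{iter}(i), $Z_M(\rho)$ is bounded uniformly in $M$.

We claim that $\int_{B_\rho}(\nabla_\rho v)^p\le C\sup_MZ_M(\rho)$. For $\sigma=1$ this is clear. For $\sigma<1$ and $0\le\xi\le\zeta$, restricting the integral to $h\le(\xi+\zeta)/2$ gives
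$$
\int_0^\infty\beta h^{\beta-1}\big((\zeta-h)_+-(\xi-h)_+\big)^p\,dh\ge2^{-p-\beta}\zeta^\beta(\zeta-\xi)^p\ge C^{-1}\big(\zeta^{1+\beta/p}-\xi^{1+\beta/p}\big)^p ,
$$
and the claim follows. Thus $v\in W^{\sigma,p}(B_\rho)$ for all $\rho<R$. Repeating the argument with Lemma \ref{key}(i) in place of (ii) gives \eqref{wc}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th1}.}
For $k_0>0$ to be chosen, let
$$
k_j=k_0+1-2^{-j},\quad r_j=\frac R2+2^{-j-2}R,\quad w_j=(u-k_j)_+,\quad v_j=w_j^{1+\beta/p},\quad Y_j=\|v_j\|^p_{r_j}.
$$
The function $v_{j+1}$ is a $1$-Lipschitz function of $v_j$ that vanishes at zero. Hence $\|v_{j+1}\|_{r_j}^p\le Y_j$.

On $A_j:=B_{r_j}\cap\{w_{j+1}>0\}$ we have $w_j\ge2^{-j-1}$, so $|A_j|\le C^{j+1}Y_j$. By \eqref{exp} there is $\chi>\gamma'$ such that $W^{\sigma,p}$ embeds into $L^{p\chi}$ on balls. Therefore
$$
\int_{B_{r_j}}\big(w_{j+1}^{p+\beta}+(1+|f|)w_{j+1}^{1+\beta}\big)\le C^{j+1}\int_{A_j}(1+|f|)v_j^p\le C^{j+1}Y_j\,|A_j|^{\frac1{\gamma'}-\frac1\chi}.
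$$
Now \eqref{wc} gives
$$
Y_{j+1}\le C^{j+1}\big(Y_j^{1+\theta'}+Y_j^{1+1/\gamma'-1/\chi}\big),
$$
with $C$ independent of $k_0$. By Lemma \ref{weighted} with $k=0$ and dominated convergence, $Y_0\to0$ as $k_0\to\infty$. For large $k_0$, Lemma \ref{iter}(ii) then shows that $u\le k_0+1$ a.e.\ in $B_{R/2}$. The same argument applies to $-u$. \hfill$\Box$

\section{Local H\"older continuity}

In this section $\sigma=1$, $sq\le p+\alpha$, and $u$ is locally bounded. The proof combines the freezing of the coefficient from \cite{CM,BOS} with expansion of positivity as in \cite{Co,DFZ}.

Fix $B_{2R_0}\Subset\Omega$ with $R_0\le1/2$, and put $\omega_0=1+2\|u\|_{L^\infty(B_{R_0})}$. Constants now depend on the data and on $\omega_0$. For $r\le R_0/16$ let
$$
a_r:=\inf_{B_{4r}\times B_{4r}}a,\qquad P(t):=\frac{t^p}{r^p},\qquad Q(t):=a_r\frac{t^q}{r^{sq}} .
$$
For $4r\le\varrho\le R_0$ and $0\le\xi\le2\omega_0$, condition \eqref{a} and $sq\le p+\alpha$ give
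\begin{equation}\label{fr}
a\le C(a_r+\varrho^\alpha)\ \text{ on }B_\varrho\times B_\varrho,\qquad \varrho^{\alpha-sq}\xi^{q-1}\le C\varrho^{-p}\xi^{p-1}.
\end{equation}

\begin{lemma}\label{pos}
For every $C_0\ge1$ there is $\delta_0\in(0,1/2)$, depending only on $C_0$, $\omega_0$ and the data, with the following property. Let $0<\omega\le\omega_0$, and let $\tilde u=\pm u+\mathrm{const}$ satisfy
$$
\tilde u\ge0\ \text{ in }B_{4r},\qquad|B_{2r}\cap\{\tilde u\ge\omega/2\}|\ge\tfrac12|B_{2r}| .
$$
Suppose that for all $t\in[\delta_0\omega,\omega]$ and $x\in B_{3r}$,
\begin{equation}\label{tail}
r^{-N/\gamma}\|f\|_{L^\gamma(B_{4r})}\le\frac{P(t)}t,\qquad \int_{\R^N\setminus B_{4r}}a\,(t-\tilde u(y))_+^{q-1}K\,dy\le C_0\frac{P(t)+Q(t)}t .
\end{equation}
Then $\tilde u\ge\delta_0\omega$ a.e.\ in $B_r$.
\end{lemma}

\begin{proof}
Let $t\in[\delta_0\omega,\omega]$ and $r\le\rho<\rho'\le3r$. Apply Lemma \ref{cac} to $-\tilde u$, with $w=(t-\tilde u)_+\le t$ in $B_{4r}$. By \eqref{fr}, \eqref{tail} and Lemma \ref{iter}(i),
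\begin{equation}\label{dg}
E(w,\rho)\le C\Big(\frac r{\rho'-\rho}\Big)^nr^N\big(P(t)\,y^{1/\gamma'}+Q(t)\,y\big),\qquad y:=\frac{|B_{\rho'}\cap\{\tilde u<t\}|}{r^N}.
\end{equation}
Let $t_i=2^{-i}\omega$ and $\delta_0=2^{-2m-1}$, where the integer $m\ge2$ is chosen below. We first show that
\begin{equation}\label{shrink}
|B_{2r}\cap\{\tilde u<t_{2m}\}|\le C\big(2^{-m(q-1)}+m^{-1/p'}\big)r^N .
\end{equation}

Suppose that $Q(t_m)\ge P(t_m)$. In \eqref{dg} with $t=t_m$ and $\rho=2r$, keep only the pairs with $\tilde u(x)<t_m/2$ and $\tilde u(y)\ge\omega/2$. We get
$$
a_rr^{-sq}\omega^{q-1}t_m\,|B_{2r}\cap\{\tilde u<t_m/2\}|\le CQ(t_m)r^N,
$$
which implies \eqref{shrink}.

Otherwise $Q(t_i)\le P(t_i)$ for all $i\ge m$, because $q>p$. Choose $i\in\{m,\dots,2m-1\}$ such that $V=B_{2r}\cap\{t_{i+1}<\tilde u<t_i\}$ has measure at most $|B_{2r}|/m$. The function $\min\{(t_i-\tilde u)_+,t_{i+1}\}$ vanishes on half of $B_{2r}$. By Poincar\'e's inequality, H\"older's inequality and \eqref{dg},
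$$
t_{i+1}\,|B_{2r}\cap\{\tilde u\le t_{i+1}\}|\le Cr\int_V|D\tilde u|\le Ct_ir^Nm^{-1/p'} .
$$
This proves \eqref{shrink} in the second case.

Now let $t=t_{2m}$, and put
$$
k_j=\tfrac t2(1+2^{-j}),\qquad\rho_j=r(1+2^{-j}),\qquad y_j=r^{-N}|B_{\rho_j}\cap\{\tilde u<k_j\}| .
$$
Choose $\chi_1>\gamma'$ and $\chi_2>1$ such that $W^{1,p}\subset L^{p\chi_1}$ and $W^{s,q}\subset L^{q\chi_2}$ on balls. These embeddings and \eqref{dg} at level $k_j$ give
$$
P(t)y_{j+1}^{1/\chi_1}+Q(t)y_{j+1}^{1/\chi_2}\le C^{j+1}\big(P(t)y_j^{1/\gamma'}+Q(t)y_j\big).
$$
Compare the larger term on the right with the matching term on the left. This yields $y_{j+1}\le C^{j+1}(y_j^{\chi_1/\gamma'}+y_j^{\chi_2})$. For large $m$, \eqref{shrink} and Lemma \ref{iter}(ii) show that $y_j\to0$. Hence $\tilde u\ge t/2=\delta_0\omega$ in $B_r$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th2}.}
Let $R_j=4^{-j}R_0$ and $\omega_j=(1-\theta)^{(j-j_0)_+}\omega_0$, where $\theta\in(0,1)$ and $j_0\ge1$ are chosen below. We construct nested intervals $I_j$ of length $\omega_j$ such that $u\in I_j$ a.e.\ in $B_{R_j}$. For $j\le j_0$ we take $I_j=[-\omega_0/2,\omega_0/2]$.

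Suppose $I_0,\dots,I_j$ are given, with $j\ge j_0$, and let $r=R_{j+1}$. One of the functions $\tilde u=u-\min I_j$ and $\tilde u=\max I_j-u$ satisfies the first two hypotheses of Lemma \ref{pos} with $\omega=\omega_j$. We verify \eqref{tail}.

Put $\epsilon=\min\{sq,1\}/(2q)$. Take $\theta\le\delta_0$ so small that
$$
(1-\theta)^{-i}-1\le\delta_04^{\epsilon i}\quad\text{for all }i\ge1,\qquad(1-\theta)^{p-1}\ge4^{N/\gamma-p}.
$$
Let $t\in[\delta_0\omega_j,\omega_j]$ and $1\le i\le j$. On $B_{R_{j-i}}$ we have $\tilde u\ge\omega_j-\omega_{j-i}$, and so
$$
(t-\tilde u)_+\le\min\{2\cdot4^{\epsilon i}t,\ 2\omega_0\}.
$$
By \eqref{fr}, the annulus $B_{R_{j-i}}\setminus B_{R_{j-i+1}}$ contributes at most $C4^{-\epsilon qi}(P(t)+Q(t))/t$ to the integral in \eqref{tail}. The set $\R^N\setminus B_{R_0}$ contributes at most a number $T_0$ that does not depend on $j$. By the choice of $\theta$, we can take $j_0$ so large that
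$$
T_0+R_{j+1}^{-N/\gamma}\|f\|_{L^\gamma(\Omega)}\le(\delta_0\omega_j)^{p-1}R_{j+1}^{-p}\qquad\text{for all }j\ge j_0 .
$$
Thus \eqref{tail} holds with a constant $C_0$ that is independent of $\delta_0$, $\theta$ and $j_0$. We may therefore fix the constants in the order $C_0$, $\delta_0$, $\theta$, $j_0$.

Lemma \ref{pos} gives $\tilde u\ge\theta\omega_j$ in $B_{R_{j+1}}$, which defines $I_{j+1}$. All choices are uniform for centres in a compact subset of $\Omega$, so $u$ is locally H\"older continuous. \hfill$\Box$

\section{Counterexamples}

Let $[v]^p$ denote $\int_{\R^N}|Dv|^p$ if $\sigma=1$, and the $p$-th power of the Gagliardo seminorm of $W^{\sigma,p}(\R^N)$ if $\sigma<1$. Put
$$
\mathcal J(v):=[v]^p+\iint_{\R^{2N}}a\,|v(x)-v(y)|^q\,d\mu .
$$
Both $\mathcal J$ and $[\,\cdot\,]^p$ satisfy the pointwise-verified inequalities
\begin{equation}\label{lattice}
\mathcal J\big(\sup\nolimits_jv_j\big)\le\sum\nolimits_j\mathcal J(v_j),\qquad \mathcal J(\min\{v,t\})+\mathcal J((v-t)_+)\le\mathcal J(v).
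\end{equation}
Let $g\in W^{\sigma,p}(\R^N)$ have compact support and $\mathcal J(g)<\infty$. By the direct method, $\mathcal J$ attains its minimum among the functions in $W^{\sigma,p}(\R^N)$ that equal $g$ outside $B_1$. By truncation we may choose the minimum point $u$ with $\inf g\le u\le\sup g$. If $u\in L^{q-1}(\R^N)$, then $u$ is a minimizer of the model functional in $B_1$.

For a ball $B=B_\e(z)$ let
$$
\phi_B(x):=\min\{1,(2-|x-z|/\e)_+\},\qquad\psi_B(x):=(\e-|x-z|)^\alpha\chi_B(x).
$$
Then $[\phi_B]^p=C\e^{N-\sigma p}$. The \emph{link} between two disjoint balls $B$ and $B'$ is the coefficient
$$
a_{B,B'}(x,y):=\min\{\psi_B(x),\psi_{B'}(y)\}+\min\{\psi_B(y),\psi_{B'}(x)\}.
$$
Consider a family of disjoint balls with radii at most one. Links between distinct pairs of them are supported in disjoint sets. Hence any sum of such links is bounded, symmetric and of class $C^{0,\alpha}$.

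Write $v_B:=(v)_{\frac12B}$. If $B,B'$ have radii $\e\le\e'$ and $\operatorname{diam}(B\cup B')\le\ell$, then Jensen's inequality gives
\begin{equation}\label{link}
|v_B-v_{B'}|^q\le C\ell^{N+sq}\e^{-N-\alpha}(\e')^{-N}\iint a_{B,B'}|v(x)-v(y)|^q\,d\mu .
\end{equation}

\medskip
\noindent\textbf{Proof of Theorem \ref{th3}(i).}
Since \eqref{B} fails and $\Theta>0$, there are $\lambda\in(0,1)$ and $\tau>0$ with
\begin{equation}\label{tau}
p\tau<N-\sigma p-\lambda,\qquad(q-1)\tau<N-\lambda,\qquad(q-p)\tau>\Theta(\lambda).
\end{equation}

\emph{Step 1: the construction.} For $k\ge1$ and small numbers $\e_k$, put
$$
\ell_k=\e_k^\lambda,\qquad T_k=\e_k^{-\tau},\qquad E_k=T_k^p\e_k^{N-\sigma p}/\ell_k,\qquad T_0=0 .
$$
The $k$-th chain consists of the balls
$$
B_{k,i}=B_{\e_k}\big(2^{-k}e_2+(2-i\ell_k)e_1\big),\qquad0\le i\le n_k:=\lfloor2/\ell_k\rfloor .
$$
Its first ball lies outside $B_1$, and its last ball tends to the origin as $k\to\infty$. Let $Z_k=\bigcup_i3B_{k,i}$. By \eqref{tau}, both $E_k$ and $T_k^{q-1}|Z_k|$ are bounded by a constant times a positive power of $\e_k$.

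We choose the $\e_k$ one after another, each sufficiently small. We require that all the balls $6B_{k,i}$ be disjoint and contained in $B_3$, and that
$$
T_{k+1}\ge2T_k,\qquad E_{k+1}\le E_k/2,\qquad|Z_{k+1}|\le|Z_k|/2,\qquad T_k^{q-1}|Z_k|\le2^{-k}.
$$
One more smallness requirement appears in Step 4. The constants below do not depend on these choices.

Let $g_k=T_k\max_i\phi_{B_{k,i}}$ and $g=\sup_kg_k$. Let $X$ be the union of the lines $2^{-k}e_2+\R e_1$, and let $S=\bigcup_{k,i}2B_{k,i}$. With $c_k=\min\{\e_k,T_k^{-q}E_k\}$ and the convention $0^0=0$, define
$$
\zeta(x):=\min\{1,\dist(x,X\cup S)\}^\alpha+\sum_kc_k\max_i\phi_{3B_{k,i}}(x).
$$
Finally, with $D=B_1(8e_1)$, set
$$
a(x,y):=\sum_k\sum_{i=1}^{n_k}a_{B_{k,i},B_{k,i-1}}(x,y)+\zeta(x)\phi_D(y)+\zeta(y)\phi_D(x).
$$
This coefficient is bounded, symmetric and of class $C^{0,\alpha}$. For $v$ supported in $B_3$, the energy produced by the last two terms is comparable to $\int\zeta|v|^q$. These terms serve only to keep the minimizer in $L^{q-1}$.

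The function $g_k$ takes the same constant value on any two linked balls, and $\zeta=c_k$ on $\{g_k>0\}$. Hence $\mathcal J(g_k)\le CE_k$ and $\mathcal J(g)<\infty$. Let $u\ge0$ be the corresponding minimum point.

\emph{Step 2: the energy above each level.} Let $u_k=(u-T_{k-1})_+$. The function $\max\{\min\{u,T_{k-1}\},\sup_{j\ge k}g_j\}$ equals $g$ outside $B_1$. By minimality and \eqref{lattice},
$$
\mathcal J(\min\{u,T_{k-1}\})+\mathcal J(u_k)\le\mathcal J(u)\le\mathcal J(\min\{u,T_{k-1}\})+\sum_{j\ge k}\mathcal J(g_j).
$$
Therefore
\begin{equation}\label{band}
\mathcal J(u_k)\le CE_k,\qquad\text{and in particular}\qquad\int\zeta u_k^q\,dx\le CE_k .
\end{equation}

\emph{Step 3: $u$ is unbounded.} Summing \eqref{link} along the $k$-th chain and using H\"older's inequality, we get
$$
\big|(u_k)_{B_{k,n_k}}-(u_k)_{B_{k,0}}\big|^q\le C\ell_k^{1-q}\ell_k^{N+sq}\e_k^{-2N-\alpha}E_k=CT_k^p\e_k^{-\Theta(\lambda)} .
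$$
By \eqref{tau} the right-hand side is $o(T_k^q)$. On $B_{k,0}$ we have $u_k=T_k-T_{k-1}\ge T_k/2$. So for large $k$, the mean of $u$ over $\frac12B_{k,n_k}$ is at least $T_k/4$.

\emph{Step 4: $u\in L^{q-1}(\R^N)$.} We have $g\in L^{q-1}$, and $u\le\sum_kv_k$ with $v_k=\min\{u_k,T_k\}$. It therefore suffices to arrange that $\int_{B_1}v_k^{q-1}\le2^{-k}$. We will show that, for some $\kappa>0$,
\begin{equation}\label{small}
\int_{B_1}v_k^{q-1}\,dx\le C\e_k^\kappa\Big(1+\max_{j<k}c_j^{-1}\Big).
\end{equation}
The required bound then follows by taking $\e_k$ small.

On $\bigcup_{j\ge k}Z_j$ the integral is at most $2T_k^{q-1}|Z_k|$. On $Z_j$ with $j<k$ we have $\zeta\ge c_j$, and we use \eqref{band} with H\"older's inequality. Both contributions satisfy \eqref{small}.

It remains to treat $U=B_1\setminus\bigcup_jZ_j$. Let $d=\dist(\cdot,X)$. On $U$ we have $\dist(\cdot,S)\ge d/3$, and so $\zeta\ge d^\alpha/C$. Moreover $|B_1\cap\{d<r\}|\le Cr^{N-1}\log(2/r)$ for $0<r<1$. For any such $r$, H\"older's inequality and \eqref{band} give
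\begin{align*}
\int_Uv_k^{q-1}&\le CT_k^{q-1}r^{N-1}\log\frac2r+CE_k^{1/q'}\Big(\int_{B_1\cap\{d\ge r\}}d^{-\alpha(q-1)}\Big)^{1/q}\\
&\le CT_k^{q-1}r^{N-1}\log\frac2r+C\Big(E_k^{q-1}\big(1+r^{N-1-\alpha(q-1)}\big)\log^2\frac2r\Big)^{1/q}.
\end{align*}
Take $r=\e_k^m$. For $m=m_0:=\tau(q-1)/(N-1)$ we have $T_k^{q-1}r^{N-1}=1$ and $E_k^{q-1}r^{N-1-\alpha(q-1)}=\e_k^{(q-1)\kappa_0}$. Here, by \eqref{tau},
\begin{align*}
\kappa_0&=N-\sigma p-\lambda-(p-1)\tau-\alpha\frac{\tau(q-1)}{N-1}>(q-p)\tau-\sigma p-\alpha\frac{N-\lambda}{N-1}\\
&>(1-\lambda)\Big(N-\frac\alpha{N-1}\Big)+\lambda(1-s)q>0 .
\end{align*}
Hence, for $m$ slightly larger than $m_0$, every term is bounded by a positive power of $\e_k$. This proves \eqref{small}. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{th3}(ii).}
\emph{The case $\sigma p<N$.} As in \cite{FMM,BDS,Ba}, the construction is based on a Cantor set. Choose $d>0$ with $N+\alpha-sq<d<N-\sigma p$, and put $\varrho=2^{-N/d}<1/2$. Start from a closed cube $Q_0\subset B_{1/2}$. Replace each cube $Q$ by its $2^N$ corner subcubes of ratio $\varrho$, and call $Q$ their parent. Generation $j$ then consists of $\varrho^{-dj}$ cubes.

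In the open central gap of each cube $Q$ of generation $j$, place two balls $B_Q^\pm$ of radius $c\varrho^j$. Here $c$ is fixed and so small that their doubles are disjoint and lie in the gap. To a formal parent of $Q_0$, of generation $-1$, assign the balls $B_{1/2}(\pm3e_1)$. Put
$$
g=\sum_Q(\phi_{B_Q^+}-\phi_{B_Q^-}).
$$
Then $|g|\le1$ and $[g]^p\le C\sum_{j\ge-1}\varrho^{j(N-\sigma p-d)}<\infty$.

Let $a$ be $A$ times the sum of the links that join each $B_Q^\pm$ to the ball of the same sign of its parent. Then $\mathcal J(g)=[g]^p$, so the minimum point $u$ satisfies $|u|\le1$ and $\mathcal J(u)\le[g]^p$ for every $A$.

Let $m_j^\pm$ be the average of $u_{B_Q^\pm}$ over the cubes of generation $j$, so that $m_{-1}^\pm=\pm1$. By \eqref{link} and Jensen's inequality,
$$
|m_j^\pm-m_{j-1}^\pm|^q\le CA^{-1}\varrho^{j(d+sq-N-\alpha)} .
$$
The exponent is positive. For large $A$ it follows that $m_j^+-m_j^-\ge1$ for all $j$. So every generation contains a cube on which the essential oscillation of $u$ is at least one. Thus $u$ has no continuous representative on $Q_0$.

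\emph{The case $\sigma p=N$.} Since $sq>N+\alpha$, we can fix $\kappa>1$ such that
$$
\kappa_1:=N+sq-N\kappa-(N+\alpha)\kappa^2>0 .
$$
Let $r_j=r_0^{\kappa^j}$, with $r_0$ small, and $B_j^\pm=B_{r_{j+1}}(\pm r_je_1)$ for $j\ge0$. Let $B_{-1}^\pm=B_{1/2}(\pm3e_1)$ and $\phi_{-1}^\pm=\phi_{B_{-1}^\pm}$.

For $j\ge0$, let $\phi_j^\pm$ be the logarithmic cut-off function that equals $1$ on $B_j^\pm$ and is supported in $\overline B_{r_j/2}(\pm r_je_1)$. These supports are disjoint. The standard capacity estimate for $\sigma p=N$ gives
$$
[\phi_j^\pm]^p\le C\big(\log(r_j/r_{j+1})\big)^{1-p}\le C\kappa^{-j(p-1)} .
$$
Take $g=\sum_j(\phi_j^+-\phi_j^-)$, and let $a$ be $A$ times the sum of the links between $B_j^\pm$ and $B_{j-1}^\pm$. Again $\mathcal J(u)\le[g]^p$ for every $A$. By \eqref{link},
$$
|u_{B_j^\pm}-u_{B_{j-1}^\pm}|^q\le CA^{-1}r_{j-1}^{\kappa_1}\quad\text{for }j\ge1,
$$
and the bound is $CA^{-1}$ for $j=0$. For large $A$ we obtain $u_{B_j^+}-u_{B_j^-}\ge1$ for all $j$. Hence $u$ is discontinuous at the origin. \hfill$\Box$

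\end{document}
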